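\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Bistability, Oscillations, and Chaos in a Biofilm Model]{Bistability, Oscillations, and Chaos in a Biofilm Reactor Model with Wall Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reactor containing one bacterial species, partly suspended and partly attached as a one-dimensional biofilm, is considered. Gaebler, Hughes, and Eberl conjectured that it has a unique, stable persistence equilibrium whenever washout is unstable. It is shown that both uniqueness and stability fail for their own growth and detachment laws, and that attracting periodic orbits occur. Two sharp thresholds are determined in terms of the dilution rate $D$, the lysis rate $b$, and the growth rate $\mu_*$ in fresh medium. The conjecture holds for all monotone growth and detachment laws if and only if $\mu_*\le D+b$, and oscillatory instability of equilibria is excluded for all such laws if and only if $\mu_*\le (D+b)^2/b$. Finally, whenever $b>D$, the model has a hyperbolic horseshoe for Monod-type kinetics and a suitable convex detachment rate.
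\end{abstract}

\keywords{Biofilm, chemostat, bistability, Hopf bifurcation, Shilnikov chaos}
\subjclass[2020]{37N25, 92D25, 34C23, 34C28}
\maketitle

\section{Introduction}

A single species with an increasing growth rate always comes to rest in the classical chemostat. In real reactors, part of the population settles on the walls, where it escapes the outflow but receives substrate only by diffusion. A basic question in the theory of wall growth is whether this second compartment merely moves the steady state or can change the nature of the dynamics. Even without diffusion, as in the models of Freter~\cite{Jones03} and of Pilyugin and Waltman~\cite{PW99}, the analysis of nontrivial steady states has required additional hypotheses.\\

We address this question for the biofilm reactor model of Gaebler, Hughes, and Eberl~\cite{GHE21}, which adds product inhibition to a model of Ma\v{s}i\'c and Eberl~\cite{ME12}. We adopt the notation of Nik and Walker~\cite{NWb}. Inside a biofilm of thickness $h=h(t)$, the substrate $c_1$ and the product $c_2$ satisfy
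\begin{subequations}\label{C}
\begin{align}
&\kappa_1\partial_z^2c_1=r(c_1,c_2)\,,\qquad \kappa_2\partial_z^2c_2=-r(c_1,c_2)\,,\qquad 0<z<h\,,\label{Ca}\\
&\partial_zc_i(t,0)=0\,,\qquad c_i(t,h)=S_i\,,\qquad i=1,2\,.\label{Cb}
\end{align}
The thickness, the bulk concentrations $S_1,S_2$, and the suspended biomass $Q$ evolve from nonnegative initial values according to
\begin{align}
h'&=k_1\int_0^hr(c_1,c_2)\,\rd z-bh+\frac{\alpha}{\beta}Q-d(h)h\,,\\
S_1'&=D(S^*-S_1)-r(S_1,S_2)Q-\beta\int_0^hr(c_1,c_2)\,\rd z\,,\\
S_2'&=-DS_2+r(S_1,S_2)Q+\beta\int_0^hr(c_1,c_2)\,\rd z\,,\\
Q'&=\big(k_1r(S_1,S_2)-k_2-\alpha\big)Q+\beta d(h)h\,.\label{CQ}
\end{align}
\end{subequations}
All constants are positive. Here $S^*$ is the inflow concentration, $D$ the dilution rate, $b$ the lysis rate, $k_2$ the removal rate of suspended cells, $\alpha$ the attachment rate, $k_1$ a yield, and $\beta$ is proportional to the wall area. The growth and detachment laws of~\cite{GHE21} are
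\begin{subequations}\label{GHE}
\begin{align}
k_1r(S_1,S_2)&=\frac{\mu\,[S_1-\Gamma S_2]_+}{K+S_1}\,,\label{GHEr}\\
d(h)&=\delta h\,,\label{GHEd}
\end{align}
\end{subequations}
with positive $\mu,K,\Gamma,\delta$. We also admit $\Gamma=0$, in which case the product decouples and one obtains the Monod model of~\cite{ME12}.\\

An equilibrium other than the washout state $(h,S_1,S_2,Q)=(0,S^*,0,0)$ is called a \emph{persistence equilibrium}. Simulations led to \cite[Conjecture~1]{GHE21}, which we use in the form considered in~\cite{NWb}: \emph{if washout is linearly unstable, then there is exactly one persistence equilibrium, and it is stable.} Let
$$
\mu_*:=k_1r(S^*,0)
$$
be the growth rate in fresh medium. Continuing their work~\cite{NWa} on the single-substrate model, Nik and Walker~\cite{NWb} proved existence and uniqueness assuming $\mu_*\le k_2$ and a strengthened instability condition. They obtained local stability if also $\mu_*\le2\alpha$, and global stability under further smallness conditions on $\mu_*$. The hypothesis $\mu_*\le k_2$ says that the bacteria could not survive without the wall. It thus leaves out the regime in which a chemostat is normally run.

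Our purpose is to show that the conjecture is false in that regime and to locate the thresholds at which it breaks down. We take $k_2=D+b$, so that cells lyse at the same rate in both compartments, as in the simulations of the persistence equilibrium in~\cite{NWb}. The results are as follows.
\begin{itemize}
\item If $\mu_*\le D+b$, the conjecture holds for all monotone $r$ and $d$ and all values of the other parameters (Theorem~\ref{T1}). If $\mu_*>D+b$, then for \emph{every} such $r$ there are $\alpha$, $\beta$, and a linear $d$ with three persistence equilibria, two of them stable (Theorem~\ref{T3}).
\item For the laws~\eqref{GHE}, the persistence equilibrium can be unique and unstable, with almost no solution converging (Theorem~\ref{T4}). Attracting periodic orbits occur for these laws whenever $b>4D$ (Theorem~\ref{T5}).
\item If $\mu_*\le(D+b)^2/b$, no persistence equilibrium has two eigenvalues in the closed right half-plane, so that there is no Hopf bifurcation (Theorem~\ref{T2}). For every larger $\mu_*$, such equilibria and attracting periodic orbits do occur (Theorem~\ref{T6}).
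\item Whenever $b>D$, there are a growth function~\eqref{GHEr}, a smooth convex nondecreasing $d$, and $\alpha,\beta$ for which~\eqref{C} has a hyperbolic horseshoe (Theorem~\ref{T7}). Thus a single species with monotone kinetics and constant feed can have chaotic dynamics.
\end{itemize}
These phenomena have a common cause. A thick biofilm is starved at depth and loses more cells by lysis than it produces. If the suspended cells have a positive net growth rate, the wall acts as a sink. Since detachment increases with thickness, a cell spends less time in this sink when the population is large. Diffusion limitation, lysis, and detachment together therefore produce an Allee effect.

The closest earlier results that we know of concern different models. For a flocculation model with quadratic aggregation and mortality, Fekih-Salem and Sari~\cite{FS19,FS23} found multiple steady states, bistability between washout and survival, and, with numerical support, stable limit cycles. Duan and Pilyugin~\cite{DP24} gave numerical evidence of multistability when the biofilm reduces the reactor volume. Neither mechanism is present in~\eqref{C}. Our proofs use no numerical computation. They rest on scaling limits of~\eqref{C}, one of which is the Gray--Scott system~\cite{GS84}. In another we construct a Shilnikov orbit by matching explicit solutions, in the spirit of Arneodo, Coullet, and Tresser~\cite{ACT81}.

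Some questions remain open. Our positive results are local: we do not prove global attraction in the whole range $\mu_*\le D+b$, and Theorem~\ref{T2} does not exclude periodic orbits far from equilibria. The horseshoe is not an attractor, and we do not know whether chaos occurs with linear detachment. The examples lie in asymptotic parameter regimes and are not fitted to a particular reactor.\\

The paper is arranged as follows. Section~\ref{Sec2} reduces~\eqref{C} to three equations and identifies the limit of thick biofilms. Section~\ref{Sec3} contains the positive results, with the Routh--Hurwitz estimates deferred to Appendix~\ref{App}. Bistability is proved in Section~\ref{Sec4}, instability and oscillations in Section~\ref{Sec5}, and chaos in Section~\ref{Sec6}.\\

It remains to fix the standing hypotheses. With $\R_+=[0,\infty)$, we require that
\begin{subequations}\label{GA}
\begin{equation}\label{r}
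\begin{split}
&r:\R_+^2\to\R_+\ \text{is locally Lipschitz}\,,\qquad r(0,\cdot)=0\,,\qquad r(S^*,0)>0\,,\\
&r\ \text{is ${\rm C}^1$ on }\{r>0\}\,,\qquad \partial_2r\le0<\partial_1r\ \text{ on }\{r>0\}\cap(0,\infty)^2\,.
\end{split}
\end{equation}
This covers both~\eqref{GHEr} and the growth functions of~\cite{NWb}. Furthermore,
\begin{equation}\label{d}
d\in{\rm C}^1(\R_+,\R_+)\,,\qquad d'\ge0\,,\qquad d(h)>0\ \text{ for }h>0\,,
\end{equation}
and
\begin{equation}\label{k}
\kappa_2\ge\kappa_1\,,\qquad k_2=D+b\,.
\end{equation}
\end{subequations}
Conditions~\eqref{GA} are in force throughout. The constants $S^*,k_1,\kappa_1,\kappa_2$ are arbitrary and fixed once and for all.

\section{Well-Posedness and Reduction}\label{Sec2}

Let $\theta:=\kappa_1/\kappa_2\in(0,1]$. By~\eqref{Ca}--\eqref{Cb}, the function $\kappa_1c_1+\kappa_2c_2$ is constant in $z$. Hence $c_1(z)=S_1-v(z/h)$ and $c_2(z)=S_2+\theta v(z/h)$, where
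\begin{equation}\label{v}
-\kappa_1v''=h^2r(S_1-v,S_2+\theta v)\quad\text{in }(0,1)\,,\qquad v'(0)=v(1)=0\,.
\end{equation}
The right-hand side is nonincreasing in $v$, and the constants $0$ and $S_1$ are a sub- and a supersolution. Thus~\eqref{v} has a unique solution with $0\le v\le S_1$. Testing the difference of two such equations with the difference of their solutions shows that $v\in H^1(0,1)$ is a locally Lipschitz function of $(h,S_1,S_2)\in\R_+^3$. As in \cite[Section~2]{NWb}, problem~\eqref{C} is therefore a locally Lipschitz system of ordinary differential equations leaving $\R_+^4$ forward invariant. Its solutions are global and bounded because
\begin{equation}\label{bal}
\begin{split}
(S_1+S_2)'&=D(S^*-S_1-S_2)\,,\\
(\beta h+k_1S_1+Q)'&=k_1D(S^*-S_1)-b\beta h-k_2Q\,.
\end{split}
\end{equation}

The hyperplane $\{S_1+S_2=S^*\}$ is invariant and contains all equilibria. On it we write $S=S_1$ and introduce the growth rate in the bulk and the mean growth rate in the biofilm,
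$$
f(S):=k_1r(S,S^*-S)\,,\qquad R(h,S):=k_1\int_0^1r\big(S-v(z),S^*-S+\theta v(z)\big)\,\rd z\,.
$$
By~\eqref{r} there is $S_-\in[0,S^*)$ such that $f=0$ on $[0,S_-]$ and $f'>0$ on $I:=(S_-,S^*)$. Note that $f(S^*)=\mu_*$. The monotonicity of $R$ stated next is essentially contained in \cite[Proposition~2.1]{NWb}. We also need bounds that are uniform in $h$.

\begin{prop}\label{P1}
The function $R$ is continuous on $\R_+\times[0,S^*]$, and $0\le R(h,S)\le R(0,S)=f(S)$. On $(0,\infty)\times(S_-,S^*]$ it is of class ${\rm C}^1$ with
\begin{equation}\label{Rmon}
\partial_SR\ge0\,,\qquad\partial_hR<0\,,\qquad 0\le\partial_h(hR)\le R\,.
\end{equation}
Moreover, there is $C>0$, depending only on $r$ and the fixed constants, such that $hR\le C$ everywhere and $h\,\partial_SR\le C$ on $[1,\infty)\times(S_-,S^*]$.
\end{prop}

\begin{proof}
The first statement follows from $v\ge0$ and the monotonicity of $r$. Let $h>0$ and $f(S)>0$. The function $v$ is concave and maximal at $0$. If the right-hand side of~\eqref{v} vanished at $v(0)$, uniqueness for the initial value problem would give $v\equiv v(0)$. Then $v\equiv0$, contrary to $f(S)>0$. Hence the whole profile lies in $\{r>0\}$, and $v>0$ on $[0,1)$.

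Along the profile put $a:=\partial_1r-\theta\partial_2r$ and $a_1:=\partial_1r-\partial_2r$. Then $a>0$ on $[0,1)$ and $0\le a_1\le a/\theta$. With the boundary conditions of~\eqref{v}, the operator $L:=-\kappa_1\partial_z^2+h^2a$ is invertible and obeys the maximum principle. By the Implicit Function Theorem, $v$ is a ${\rm C}^1$ function of the parameters, and
$$
L\,\partial_hv=2hr>0\,,\qquad L\,\partial_Sv=h^2a_1\,.
$$
Therefore $\partial_hv>0$ on $[0,1)$ and $0\le\partial_Sv\le1/\theta$. The first inequality gives $\partial_hR=-k_1\int_0^1a\,\partial_hv\,\rd z<0$, and thus $\partial_h(hR)\le R$. Since $h^2R=-k_1\kappa_1v'(1)$ and $\partial_Sv(1)=0$, the second gives
$$
h^2\partial_SR=-k_1\kappa_1(\partial_Sv)'(1)\ge0\,.
$$
As $r$ is Lipschitz on $[0,S^*]^2$, we have $|(\partial_Sv)''|\le C'h^2$. For $h\ge1$, Taylor's formula on $[1-1/h,1]$ yields $|(\partial_Sv)'(1)|\le(1/\theta+C')h$, which bounds $h\,\partial_SR$. Finally, multiplying~\eqref{v} by $v'$ and integrating, we find
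$$
(hR)^2=2k_1^2\kappa_1\int_0^{v(0)}r(S-w,S^*-S+\theta w)\,\rd w\,.
$$
The right-hand side is bounded, and it is nondecreasing in $h$ since $\partial_hv(0)>0$.
\end{proof}

In terms of the attached mass $x:=\beta h/k_1$ and the suspended mass $y:=Q/k_1$, the restriction of~\eqref{C} to the hyperplane reads
\begin{equation}\label{RED}
\begin{split}
x'&=F(x,S)-bx-E(x)+\alpha y\,,\\
y'&=\big(f(S)-k_2-\alpha\big)y+E(x)\,,\\
S'&=D(S^*-S)-f(S)y-F(x,S)\,,
\end{split}
\end{equation}
where
$$
F(x,S):=xR(k_1x/\beta,S)\,,\qquad E(x):=x\,d(k_1x/\beta)\,.
$$
This vector field is ${\rm C}^1$ on $\mathcal D:=(0,\infty)^2\times I$. The proof above shows that the vector field of~\eqref{C} is also ${\rm C}^1$ near the corresponding points. By~\eqref{bal}, passing from~\eqref{RED} to~\eqref{C} adds the eigenvalue $-D$ at an equilibrium, and the Floquet multiplier $e^{-DT}$ at an orbit of period $T$. It therefore suffices to study~\eqref{RED}.

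We call a nonconstant periodic orbit \emph{attracting} if all its nontrivial Floquet multipliers lie in the open unit disc. A \emph{horseshoe} is a compact hyperbolic invariant set on which the flow is topologically equivalent to a suspension of the full shift on two symbols. Hyperbolic equilibria, attracting periodic orbits, and horseshoes persist, close to their original position, under perturbations of the vector field that are ${\rm C}^1$-small on a neighborhood; for horseshoes see \cite[Section~18.2]{KH95}. This allows us to construct examples in the simpler system
\begin{equation}\label{LIM}
\begin{split}
x'&=-bx-E(x)+\alpha y\,,\\
y'&=\big(f(S)-k_2-\alpha\big)y+E(x)\,,\\
S'&=D(S^*-S)-f(S)y\,,
\end{split}
\end{equation}
which describes a biofilm so thick that only a negligible part of it is active.

\begin{lem}\label{L1}
Let $\hat d$ satisfy~\eqref{d}, and set $d(h):=\hat d(\beta h/k_1)$, so that $E(x)=x\hat d(x)$ does not depend on $\beta$. As $\beta\to0$, the vector field of~\eqref{RED} converges to that of~\eqref{LIM} uniformly on $\R_+^2\times[0,S^*]$, and in ${\rm C}^1$ on compact subsets of $\mathcal D$.
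\end{lem}

\begin{proof}
Let $h=k_1x/\beta$. Proposition~\ref{P1} gives $0\le F\le C\beta/k_1$. On a compact subset of $\mathcal D$ we have $h\to\infty$ uniformly, and for $h\ge1$
\begin{equation}\label{Fsmall}
0\le\partial_xF=\partial_h(hR)\le\frac Ch\,,\qquad 0\le\partial_SF=\frac{\beta}{k_1}h\,\partial_SR\le\frac{C\beta}{k_1}\,.
\end{equation}
This proves the lemma.
\end{proof}

Observe that $d$ is linear, a power, or convex whenever $\hat d$ is.

\section{Uniqueness and Local Stability of the Persistence Equilibrium}\label{Sec3}

Apart from $-D$, the eigenvalues at the washout equilibrium are those of
\begin{equation}\label{J0}
\begin{pmatrix}\mu_*-b-d(0)&\alpha\\ d(0)&\mu_*-k_2-\alpha\end{pmatrix}\,,
\end{equation}
and they are real. If $\mu_*>k_2$, both column sums are positive, and so is the larger eigenvalue. Hence washout is linearly unstable in all examples of Sections~\ref{Sec4}--\ref{Sec6}. If $\mu_*\le k_2$, the last diagonal entry is negative. There is then a positive eigenvalue exactly when the determinant is negative, that is, when
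\begin{equation}\label{inst}
(\mu_*-b)(\alpha+k_2-\mu_*)>(k_2-\mu_*)\,d(0)\,.
\end{equation}
In this range the conjecture holds without further hypotheses:

\begin{thm}\label{T1}
Let $\mu_*\le D+b$. Then~\eqref{C} has a persistence equilibrium if and only if~\eqref{inst} holds. In that case it is unique and locally asymptotically stable.
\end{thm}

In a larger range, stability can be lost only through a zero eigenvalue:

\begin{thm}\label{T2}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\mu_*\le(D+b)^2/b$;
\item[(b)] $b\le D$, and $hd'(h)\le d(h)$ for $h>0$.
\end{itemize}
Then the linearization of~\eqref{C} at any persistence equilibrium has at most one eigenvalue with nonnegative real part, counted with multiplicity. In particular, no Hopf bifurcation takes place.
\end{thm}

To prepare the proofs, set
$$
s=s(S):=f(S)-k_2\,,\qquad\Delta=\Delta(S):=\alpha-s(S)\,.
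$$
A point is an equilibrium of~\eqref{RED} if and only if
\begin{equation}\label{EQ}
\Delta y=E(x)\,,\qquad bx+k_2y=D(S^*-S)\,,\qquad F(x,S)-bx+sy=0\,.
\end{equation}
At a persistence equilibrium we have $x>0$, since $x=0$ forces $y=0$. Then~\eqref{EQ} gives $y>0$, $\Delta>0$, and $S<S^*$. Moreover, $(x+y)f\ge F+fy=D(S^*-S)>0$. Thus every persistence equilibrium lies in $\mathcal D$. As in \cite[Section~4]{NWa}, one can reduce~\eqref{EQ} to a scalar equation.

\begin{lem}\label{L2}
Let $\mu_*<k_2+\alpha$. For $S\in[0,S^*]$ there is a unique $x=x(S)\ge0$ with
\begin{equation}\label{xS}
bx+\frac{k_2E(x)}{\Delta(S)}=D(S^*-S)\,.
\end{equation}
The function $h(S):=k_1x(S)/\beta$ is continuous and strictly decreasing, and $h(S^*)=0$. The persistence equilibria correspond bijectively to the zeros in $I$ of
\begin{equation}\label{Psi}
\Psi(S):=R\big(h(S),S\big)-b+d\big(h(S)\big)\frac{s(S)}{\Delta(S)}\,.
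\end{equation}
\end{lem}

\begin{proof}
The function $\Delta$ is positive and nonincreasing. Hence the left-hand side of~\eqref{xS} increases strictly from $0$ to $\infty$ in $x$ and is nondecreasing in $S$, whereas the right-hand side decreases strictly in $S$. This gives the assertions on $x(S)$ and $h(S)$. Inserting $y=E(x)/\Delta$ into the last two equations of~\eqref{EQ} yields~\eqref{xS} and $x\Psi=0$.
\end{proof}

Next, at a persistence equilibrium, we abbreviate
\begin{equation}\label{abb}
\begin{gathered}
e:=E'(x)=d(h)+hd'(h)\,,\qquad g:=\partial_xF\,,\qquad q:=\partial_SF\,,\qquad p:=f'(S)y\,,\\
c:=b-g\,,\qquad P:=p+q\,,\qquad\sigma:=D+P\,.
\end{gathered}
\end{equation}
Proposition~\ref{P1} and~\eqref{EQ} imply
\begin{equation}\label{signs}
0\le g\le R\le f\,,\quad e\ge d>0\,,\quad p>0\,,\quad q\ge0\,,\quad c\Delta\ge(b-R)\Delta=sd\,.
\end{equation}
The Jacobian of~\eqref{RED} is
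\begin{equation}\label{J}
\begin{pmatrix}-c-e&\alpha&q\\ e&-\Delta&p\\ -g&-f&-\sigma\end{pmatrix}\,.
\end{equation}
Using $\alpha=\Delta+s$ and $f=k_2+s$, we find that its characteristic polynomial $\lambda^3+m_1\lambda^2+m_2\lambda+m_0$ has the coefficients
\begin{equation}\label{m}
\begin{split}
m_1&=e+c+\Delta+\sigma\,,\\
m_2&=e(\sigma-s)+c\Delta+\sigma(c+\Delta)+qg+pf\,,\\
m_0&=e(Pk_2-Ds)+\Delta(Dc+Pb)+p(ck_2+bs)\,.
\end{split}
\end{equation}
The same formulas hold for~\eqref{LIM} with $g=q=0$. By the Routh--Hurwitz criterion, all roots have negative real part if and only if $m_1>0$ and $m_1m_2>m_0>0$. The following estimates are proved in Appendix~\ref{App}.

\begin{prop}\label{P2}
At every persistence equilibrium one has $m_1>0$, and the following statements hold.
\begin{itemize}
\item[(i)] If $s\le0$, then $m_1m_2>m_0>0$.
\item[(ii)] Let $s>0$, and suppose either that $bs\le k_2D$, or that $b\le D$ and $e\le2d$. Then $m_0\ge0$ implies $m_1m_2>m_0$.
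\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\mu_*\le k_2$, the function $s/\Delta=\alpha/\Delta-1$ is nonpositive and nondecreasing, while $d(h(S))$ is nonnegative and nonincreasing. Together with~\eqref{Rmon}, this shows that $\Psi$ is strictly increasing on $I$. As $\Psi(S_-)\le-b$, there is a zero in $I$ if and only if $\Psi(S^*)>0$, and this zero is unique. The inequality $\Psi(S^*)>0$ is~\eqref{inst}. Stability follows from Proposition~\ref{P2}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Condition (a) gives $bs\le k_2^2-bk_2=k_2D$, and condition (b) gives $e\le2d$. Hence Proposition~\ref{P2} applies. If $m_0>0$, all roots have negative real part. If $m_0=0$, then $m_2>0$, so that $0$ is a simple root and the other two have negative real part. If $m_0<0$, there is a root $\lambda_1>0$. The other two have the positive product $-m_0/\lambda_1$ and the negative sum $-m_1-\lambda_1$, so their real parts are negative.
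\end{proof}

We note that the proofs of Theorem~\ref{T1} and Proposition~\ref{P2}(i) work for an arbitrary $k_2>0$, provided that $\mu_*\le\min\{k_2,D+b\}$.

\section{Bistability}\label{Sec4}

We now show that the bound in Theorem~\ref{T1} cannot be relaxed for any growth function.

\begin{thm}\label{T3}
Let $r$ and $b$ be given with $\mu_*>b$. There is $\ve_0>0$ with the following property. If $d(h)=\delta h$ and $D,\alpha,\delta>0$ satisfy
\begin{equation}\label{bist}
k_2<\mu_*<k_2+\alpha\,,\qquad \ve:=\delta\,\frac{\mu_*-k_2}{k_2+\alpha-\mu_*}<\ve_0\,,
\end{equation}
then for all sufficiently small $\beta>0$ system~\eqref{C} has at least three persistence equilibria, at least two of which are locally asymptotically stable.
\end{thm}

Whenever $\mu_*>D+b$, condition~\eqref{bist} is met by taking $\alpha$ large. For given $\alpha$ and $\delta$, it is met by all $D$ slightly below $\mu_*-b$. No lower bound on the lysis rate $b>0$ is needed.

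\begin{proof}
By Proposition~\ref{P1}, the function $R(\cdot,S^*)$ decreases from $\mu_*$ to $0$ and has a negative derivative on $(0,\infty)$. Let $R(h_0,S^*)=b$ and put
$$
\Phi(h):=R(h,S^*)-b+\ve h\,.
$$
We choose $\ve_0$ so small that $\Phi'<0$ on $[h_0,2h_0]$ and $\Phi(2h_0)<0$ for $\ve<\ve_0$. Since $\Phi(h_0)>0$, there is a zero $h_1\in(h_0,2h_0)$.

{\bf (i)} We first find an equilibrium with $S$ close to $S^*$. Substituting $y=\beta Y/k_1$ and $S=S^*-\beta U/k_1$ turns~\eqref{RED} into
\begin{align*}
h'&=hR(h,S)-bh-\delta h^2+\alpha Y\,,\\
Y'&=-\Delta(S)Y+\delta h^2\,,\\
U'&=-DU+f(S)Y+hR(h,S)\,.
\end{align*}
As $\beta\to0$, this system converges in ${\rm C}^1$ on compact subsets of $(0,\infty)^3$ to the one in which $S$ is replaced by $S^*$. Write $\Delta_*:=\Delta(S^*)$. Because $\delta(\alpha/\Delta_*-1)=\ve$, the limit has a positive equilibrium with $h=h_1$ and $Y=\delta h_1^2/\Delta_*$. Its eigenvalues are $-D$ and those of
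$$
\begin{pmatrix}\partial_h(hR)(h_1,S^*)-b-2\delta h_1&\alpha\\ 2\delta h_1&-\Delta_*\end{pmatrix}\,.
$$
The determinant equals $-\Delta_*h_1\Phi'(h_1)>0$. This forces the first diagonal entry to be negative, so the trace is negative. Hence, for small $\beta$, there is a stable persistence equilibrium with $h<2h_0$ and with $S\to S^*$ as $\beta\to0$.

{\bf (ii)} A second equilibrium lies near the point $S_0\in I$ with $f(S_0)=k_2$. Since $E(x)=k_1\delta x^2/\beta$, equation~\eqref{xS} shows that $x(S)\to0$ and $E(x(S))\to\Delta(S)D(S^*-S)/k_2$ uniformly as $\beta\to0$. Consequently,
\begin{equation}\label{hinf}
\delta h(S)=\frac{E(x(S))}{x(S)}\longrightarrow\infty\quad\text{locally uniformly in }I\,.
\end{equation}
By~\eqref{Psi}, it follows that $\Psi(S)\to-\infty$ for $S\in(S_-,S_0)$ and $\Psi(S)\to\infty$ for $S\in(S_0,S^*)$. We may thus choose zeros $S_\beta$ of $\Psi$ with $S_\beta\to S_0$. At the corresponding equilibria, \eqref{hinf} and~\eqref{Fsmall} give
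$$
e\to\infty\,,\qquad s,g,q\to0\,,\qquad\Delta\to\alpha\,,\qquad p\to p_0:=\frac{Df'(S_0)(S^*-S_0)}{k_2}>0\,.
$$
Hence $m_1/e\to1$, $m_2/e\to D+p_0$, and $m_0/e\to k_2p_0$ by~\eqref{m}. The Routh--Hurwitz criterion is therefore satisfied for small $\beta$.

{\bf (iii)} Fix $\bar S\in(S_0,S^*)$. For small $\beta$, Lemma~\ref{L2} and~\eqref{hinf} provide $\tilde S_\beta\in(\bar S,S^*)$ with $h(\tilde S_\beta)=2h_0$, and $\tilde S_\beta\to S^*$. Then $\Psi(\tilde S_\beta)\to\Phi(2h_0)<0$, while $\Psi(\bar S)>0$. Thus $\Psi$ has a zero in $(\bar S,\tilde S_\beta)$. The resulting equilibrium has $h>2h_0$ and $S>\bar S$, so it differs from those in (i) and (ii).
\end{proof}

The two stable states perform very differently. In the first, the substrate leaves the reactor almost untouched. In the second, it is degraded to nearly the break-even level of the chemostat without a wall.

\section{Instability and Oscillations}\label{Sec5}

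The stability part of the conjecture can fail even where the uniqueness part holds.

\begin{thm}\label{T4}
Let $r$, $b$, and $\alpha$ be given with $\mu_*>b+\alpha$. Then there are $D,\beta,\delta>0$ such that~\eqref{C} with $d(h)=\delta h$ has exactly one persistence equilibrium, which is hyperbolic and has two eigenvalues with positive real part. For these parameters, the solution has no limit as $t\to\infty$ for Lebesgue almost every initial value in $\R_+^4$.
\end{thm}

\begin{proof}
{\bf (i)} Consider~\eqref{LIM} with $E(x)=\hat\delta x^2$. By~\eqref{EQ} with $F=0$, its equilibria other than washout are given by $x=b\Delta/(\hat\delta s)$ and $y=bx/s$, where $S$ solves
\begin{equation}\label{scal}
\Delta(S)=D\,\frac{\hat\delta\,s(S)^2(S^*-S)}{b^2f(S)}\,,\qquad 0<s(S)<\alpha\,.
\end{equation}
Fix $\hat\delta$ and let $D\to0$, recalling that $k_2=D+b$. Since $f>b$ whenever $s>0$, all solutions of~\eqref{scal} satisfy $\Delta=O(D)$. They thus tend to the point $S_0\in I$ with $f(S_0)=b+\alpha$. As $f'(S_0)>0$, the Implicit Function Theorem shows that~\eqref{scal} has exactly one solution for small $D$. At this solution
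$$
\frac\Delta D\to\frac{\hat\delta\alpha^2(S^*-S_0)}{b^2(b+\alpha)}\,,\qquad\frac pD\to p_1:=\frac{f'(S_0)(S^*-S_0)}{b+\alpha}>0\,,\qquad e=\frac{2b\Delta}{s}\,.
$$
Formulas~\eqref{m} with $g=q=0$ now give
$$
\frac{m_0}D\to p_1b(b+\alpha)\,,\qquad\frac{m_2}D\to b+p_1(2b+\alpha)-\frac{\hat\delta\alpha^2(S^*-S_0)}{b(b+\alpha)}\,.
$$
We fix first $\hat\delta$ large and then $D$ small, so that $m_2<0<m_0$ and $k_2+\alpha<\mu_*$. Then the characteristic polynomial has no root on the imaginary axis. The number of roots in the right half-plane is even because $m_0>0$, and nonzero because $m_2<0$. Hence it equals two.

{\bf (ii)} Let $\delta:=\hat\delta\beta/k_1$. By~\eqref{EQ}, all persistence equilibria of~\eqref{RED} lie in the compact set
$$
\big\{(x,y,S)\in\R_+^2\times[0,S^*]\,:\,bx+k_2y=D(S^*-S)\,,\ f(S)\le k_2+\alpha\big\}\,.
$$
This set does not depend on $\beta$ and does not contain the washout state. By the uniform convergence in Lemma~\ref{L1}, these equilibria can accumulate, as $\beta\to0$, only at the equilibrium found in (i). By the ${\rm C}^1$-convergence, a small neighborhood of that point contains exactly one equilibrium for small $\beta$, and it is of the same type.

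{\bf (iii)} A convergent solution of~\eqref{C} tends to an equilibrium. If $Q(0)>0$, the limit is not the washout state, since $\mu_*>k_2+\alpha$ and~\eqref{CQ} would make $Q$ grow exponentially. A solution tending to the persistence equilibrium lies in its two-dimensional local stable manifold at some integer time $n$. The time-$n$ map has a locally Lipschitz inverse on its range, so the corresponding initial values form a null set.
\end{proof}

We turn to attracting periodic orbits, first for the original laws.

\begin{thm}\label{T5}
Let $b>4D$ and $\Gamma\ge0$. Then there are $\mu,K,\alpha,\beta,\delta>0$ such that~\eqref{C} with the laws~\eqref{GHE} has an attracting periodic orbit.
\end{thm}

By Theorem~\ref{T2}(b), Hopf bifurcation with linear detachment requires $b>D$. For general detachment, the ratio $b/D$ may be arbitrary, and the bound in Theorem~\ref{T2}(a) is optimal:

\begin{thm}\label{T6}
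Let $D,b>0$ and a number $\mu_*>(D+b)^2/b$ be given. Then there are a smooth function $r$ satisfying~\eqref{r} and $k_1r(S^*,0)=\mu_*$, constants $\alpha,\beta,\delta>0$, and an integer $n\ge1$ with the following property. System~\eqref{C} with $d(h)=\delta h^n$ has an attracting periodic orbit, and a persistence equilibrium with a pair of nonreal eigenvalues in the open right half-plane. One can arrange that $\partial_2r<0$ on $(0,\infty)^2$.
\end{thm}

Both proofs use Fenichel's theorem~\cite{Fen79} in the following form. Consider
\begin{equation}\label{SP}
X'=V(X,\eta,\ve)\,,\qquad\ve^j\eta'=N(X,\eta,\ve)\,,\qquad X\in\R^2\,,\quad\eta\in\R\,,
\end{equation}
with smooth $V,N$ and an integer $j\ge1$. Suppose that $N=0$ and $\partial_\eta N<0$ at the points $(X,\eta_0(X),0)$, where $\eta_0$ is smooth and $X$ ranges over a neighborhood of a compact set. For small $\ve>0$ there is then an exponentially attracting, locally invariant surface near the graph of $\eta_0$ over this set. The vector field on it converges in ${\rm C}^1$ to the reduced field $V(X,\eta_0(X),0)$. In particular, attracting periodic orbits and unstable foci of the reduced system persist, with one additional stable direction. Our reduced systems will be of Li\'enard type, for which we record a classical criterion.

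\begin{lem}\label{L3}
Let $A$ and $G$ be smooth near $w_0\in\R$, and suppose that
$$
A=0\,,\qquad A'\ne0\,,\qquad G'>0\,,\qquad A''G'-A'G''>0\qquad\text{at }w_0\,.
$$
Then there are constants $\gamma$ arbitrarily close to $G(w_0)$ for which
\begin{equation}\label{Lie}
w''+A(w)w'+G(w)=\gamma
\end{equation}
has an unstable focus and an attracting periodic orbit, both arbitrarily close to $(w,w')=(w_0,0)$.
\end{lem}

\begin{proof}
For $\gamma$ near $G(w_0)$, the equilibrium $w_\gamma=G^{-1}(\gamma)$ has nonreal eigenvalues with real part $-A(w_\gamma)/2$. They cross the imaginary axis transversally at $\gamma=G(w_0)$. After rescaling time we may assume $G'(w_0)=1$. Formula (3.4.11) of~\cite{GH83} then gives the cubic coefficient $-(A''-A'G'')(w_0)/16<0$ in the normal form. The Hopf bifurcation is therefore supercritical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
For~\eqref{GHEr} we have $S_-=\Gamma S^*/(1+\Gamma)$. Given $\nu,\ve>0$, we choose in~\eqref{LIM}
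$$
K=\frac1\ve\,,\qquad\mu=\frac1{(1+\Gamma)\ve^2}\,,\qquad\alpha=\frac1{\ve^2}\,,\qquad E(x)=\frac{\nu^2x^2}\ve\,.
$$
We introduce
$$
u:=\nu(S-S_-)\,,\qquad m:=\nu(x+y)\,,\qquad\eta:=\frac y\ve\,,\qquad u_*:=\nu(S^*-S_-)\,.
$$
On $I$ we have $f(S)=\varphi/(\nu\ve)$, where $\varphi:=u/(1+\ve S)$. Thus~\eqref{LIM} becomes
\begin{align*}
u'&=D(u_*-u)-\varphi\eta\,,\\
m'&=\varphi\eta-bm-\ve\nu D\eta\,,\\
\ve^2\eta'&=(m-\ve\nu\eta)^2-\eta+\ve\big(\varphi/\nu-\ve k_2\big)\eta\,.
\end{align*}
This is of the form~\eqref{SP} with $\eta_0=m^2$. The reduced system is the Gray--Scott system
\begin{equation}\label{GS}
u'=D(u_*-u)-um^2\,,\qquad m'=um^2-bm\,.
\end{equation}
Its limit cycles are well known~\cite{GS84}; we include a short verification. For $w:=1/m$ we have $u=bw-w'$, and~\eqref{GS} turns into~\eqref{Lie} with
$$
A(w)=\frac1{w^2}-(b-D)\,,\qquad G(w)=-\frac bw-Dbw\,,\qquad\gamma=-Du_*\,.
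$$
At $w_0:=(b-D)^{-1/2}$ we have $A=0$, $A'<0$, and
$$
G'=b(b-2D)>0\,,\qquad A''G'-A'G''=2b(b-D)^2(b-4D)>0\,.
$$
Lemma~\ref{L3} provides a value $u_*$ close to $bw_0+b/(Dw_0)$ for which~\eqref{GS} has an attracting periodic orbit close to $(u,m)=(bw_0,1/w_0)$. This value of $u_*$ determines $\nu$. Along the orbit we have $0<u<u_*$ and $m>0$. By Fenichel's theorem, \eqref{LIM} has an attracting periodic orbit in $\mathcal D$ for small $\ve$. We fix such an $\ve$ and apply Lemma~\ref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
{\bf (i)} Fix $S_0\in(0,S^*)$ and $f_0\in(k_2^2/b,\mu_*)$. Note that $f_0>k_2+D$, since $k_2^2/b=k_2+D+D^2/b$. Hence there is a smooth function $f$ on $\R_+$ with $f'>0$, $f(0)=0$, $f(S^*)=\mu_*$, and
\begin{equation}\label{jet}
f(S_0)=f_0\,,\qquad D(S^*-S_0)\frac{f'(S_0)}{f_0}=f_0-k_2-D\,,\qquad f''(S_0)=0\,.
\end{equation}
The value $f'''(S_0)$ may be prescribed freely. Consider the planar system
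\begin{equation}\label{harv}
y'=\big(f(S)-k_2\big)y-\gamma\,,\qquad S'=D(S^*-S)-f(S)y\,.
\end{equation}
For $w:=\int_{S_0}^S\rd S/f$ we have $y=D(S^*-S)/f-w'$, and~\eqref{harv} turns into~\eqref{Lie} with
$$
A=k_2+D-f+D(S^*-S)\frac{f'}f\,,\qquad G=D(S^*-S)\Big(1-\frac{k_2}f\Big)\,.
$$
Using $\partial_w=f\partial_S$ and~\eqref{jet}, we find at $w=0$ that $A=0$, $\partial_wA<0$, and
$$
\partial_wG=-D(f_0-k_2)+k_2(f_0-k_2-D)=bf_0-k_2^2>0\,.
$$
Among $\partial_wA$, $\partial_w^2A$, $\partial_wG$, and $\partial_w^2G$, only $\partial_w^2A$ involves $f'''(S_0)$, and it does so with the positive coefficient $D(S^*-S_0)f_0$. Thus Lemma~\ref{L3} applies if $f'''(S_0)$ is large. Let $y_0:=D(S^*-S_0)/f_0$. We obtain $\gamma>0$ close to $(f_0-k_2)y_0$ such that~\eqref{harv} has an unstable focus and an attracting periodic orbit close to $(y_0,S_0)$. With $\alpha:=\mu_*$, we may assume that both lie in a closed disc on which $\alpha y>\gamma$ and $0<S<S^*$.

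{\bf (ii)} In~\eqref{LIM} take $k_1r(S_1,S_2)=f(S_1)$ and $E(x)=x_0(x/x_0)^{n+1}$, where $x_0:=\gamma/b$. Put $\ve:=1/(n+1)$ and use $\eta:=E(x)>0$ as a variable, so that $x=x_0(\eta/x_0)^\ve$. The first two equations of~\eqref{LIM} become
$$
\ve\eta'=\frac\eta x\,(\alpha y-bx-\eta)\,,\qquad y'=\big(f(S)-k_2-\alpha\big)y+\eta\,.
$$
The system is of the form~\eqref{SP} with $\eta_0=\alpha y-\gamma>0$, and its reduced system is~\eqref{harv}. Hence the focus and the periodic orbit persist in $\mathcal D$ for large $n$. They persist again if $r$ is multiplied by $e^{-\ve'S_2}$ with $\ve'>0$ small, which makes $\partial_2r$ negative and does not change $\mu_*$. Lemma~\ref{L1} completes the proof.
\end{proof}

\section{Chaos}\label{Sec6}

The preceding oscillations are essentially planar. We finally show that the three variables of~\eqref{RED} can interact to produce chaos. The shape of the growth function may be prescribed.

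\begin{thm}\label{T7}
Let $b>D$, and let $r_0$ satisfy~\eqref{r}. Then there are $\Lambda,\alpha,\beta>0$ and a smooth, positive, nondecreasing, convex function $d$ such that the flow of~\eqref{C} with $r=\Lambda r_0$ has a horseshoe in the attracting hyperplane $\{S_1+S_2=S^*\}$. All components are positive on it. In particular, \eqref{C} has infinitely many periodic orbits and a compact invariant set with positive topological entropy.
\end{thm}

For~\eqref{GHEr}, the factor $\Lambda$ only changes $\mu$, so that $K$ and $\Gamma$ are arbitrary.

We rely on Shilnikov's theorem~\cite{Sh65,Sh70}; see also \cite[Section~6.5]{GH83} and~\cite{HS10}. It concerns a smooth vector field in $\R^3$ with an orbit homoclinic to an equilibrium whose eigenvalues are $\lambda$ and $-\rho\pm i\omega$, where $0<\rho<\lambda$ and $\omega\ne0$. It asserts that every neighborhood of the homoclinic loop contains a horseshoe. We first apply it to an oscillator that is linear except for a stiff wall.

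\begin{lem}\label{L4}
There are $\nu\in\R$, $\gamma>0$, and a smooth convex function $W:\R\to\R$ vanishing on $(-\infty,1]$ such that the following system for $(\xi,\xi',w)$ has a horseshoe:
\begin{equation}\label{jerk}
\xi''+\xi'+\nu\xi+W(\xi)=w\,,\qquad w'=-\gamma\xi\,.
\end{equation}
\end{lem}

\begin{proof}
Reversal of time preserves horseshoes, so we may consider
\begin{equation}\label{rev}
\xi''-\xi'+\nu\xi+W(\xi)=w\,,\qquad w'=\gamma\xi\,.
\end{equation}
Let $\chi$ be smooth and convex, zero on $(-\infty,0]$, and positive on $(0,\infty)$. For $\omega\in[1,2]$ and $\ve>0$ we set
$$
\nu:=\omega^2-5\,,\qquad\gamma:=3(1+\omega^2)\,,\qquad W(\xi):=\frac1\ve\,\chi\Big(\frac{\xi-1}\ve\Big)\,.
$$

{\bf (i)} In $\{\xi\le1\}$, system~\eqref{rev} is linear with characteristic polynomial
$$
\lambda^3-\lambda^2+\nu\lambda-\gamma=(\lambda-3)\big((\lambda+1)^2+\omega^2\big)\,.
$$
The eigenvalues $3$ and $-1\pm i\omega$ at the origin satisfy Shilnikov's condition. In this region, $\ell:=6\xi+3\xi'+w$ satisfies $\ell'=3\ell$, so that $\{\ell=0\}$ is the stable plane of the linear system. One branch of the unstable manifold is
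$$
(\xi,\xi',w)(t)=e^{3t}\,(1,3,1+\omega^2)\,,\qquad t\le0\,.
$$

{\bf (ii)} To follow this branch through $\{\xi>1\}$, write $\xi=1+\ve Z$ and denote by a dot the derivative with respect to $t/\ve$. Then
$$
\ddot Z+\chi(Z)=\ve\big(\dot Z-\nu(1+\ve Z)+w\big)\,,\qquad\dot w=\ve\gamma(1+\ve Z)\,,
$$
with $(Z,\dot Z,w)(0)=(0,3,1+\omega^2)$. For $\ve=0$, both $w$ and $\dot Z^2/2+\int_0^Z\chi$ are conserved. The solution then returns to $Z=0$ in finite time with $\dot Z=-3$. As this crossing is transversal, the same happens for small $\ve>0$, at a point
$$
(\xi,\xi',w)=(1,-a,w_1)
$$
that depends continuously on $\omega$. Moreover, $a\to3$ and $w_1\to1+\omega^2$ uniformly in $\omega\in[1,2]$ as $\ve\to0$. The value of $\ell$ at this point thus tends to $\omega^2-2$, which changes sign on $[1,2]$. We can therefore fix a small $\ve>0$ and $\omega\in(1,2)$ such that $\ell=0$ at the return point and $2\le a\le4$.

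{\bf (iii)} The solution of the linear system starting at the return point lies in $\{\ell=0\}$. It tends to the origin, and its first component is
$$
\xi(t)=e^{-t}\Big(\cos\omega t-\frac{a-1}\omega\sin\omega t\Big)\,.
$$
For $0<t\le\pi/\omega$ we have $\xi(t)\le e^{-t}<1$. For $t\ge\pi/\omega$ we have $|\xi(t)|\le4e^{-\pi/2}<1$. Hence this solution stays in $\{\xi\le1\}$ and solves~\eqref{rev}. We have found a homoclinic orbit, and Shilnikov's theorem applies.
\end{proof}

It remains to obtain~\eqref{jerk} from~\eqref{LIM}. We do so by magnifying a small neighborhood of an equilibrium at which attachment and growth are fast and nearly balance each other.

\begin{proof}[Proof of Theorem~\ref{T7}]
{\bf (i)} With $\nu,\gamma,W$ from Lemma~\ref{L4}, put $\psi(\xi):=(\tfrac14-\nu)\xi+W(-\xi)$. This function is smooth and convex, and $\psi(0)=0$. Eliminating $v$ from
\begin{equation}\label{jerk2}
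\xi'=-\tfrac12\xi+v\,,\qquad v'=-\tfrac12v+\psi(\xi)+w\,,\qquad w'=-\gamma\xi
\end{equation}
gives~\eqref{jerk} for $(-\xi,-w)$. Hence~\eqref{jerk2} has a horseshoe, which lies in $\{|\xi|<L\}$ for some $L>0$.

{\bf (ii)} Since $b>D$, the number $\vartheta:=(b-D)/(2\gamma)$ is positive. For large $\Omega>0$ we define
$$
\alpha:=\frac{\Omega^2}\vartheta\,,\qquad s:=\alpha-1>0\,,\qquad p:=\frac\Omega2\,,\qquad\tilde E(\xi):=p\xi+\vartheta\psi(\xi)\,,
$$
and consider the system
\begin{equation}\label{Lure}
\begin{split}
\xi'&=-b\xi-\tilde E(\xi)+\alpha\eta\,,\\
\eta'&=-\eta+p\zeta+\tilde E(\xi)\,,\\
\zeta'&=-(D+p)\zeta-(k_2+s)\eta\,.
\end{split}
\end{equation}
The sum $\Sigma:=\xi+\eta+\zeta$ satisfies $\Sigma'=-D\Sigma-(b-D)\xi-b\eta$. In the variables
$$
\tau:=\Omega t\,,\qquad v:=\frac{\alpha\eta}\Omega\,,\qquad w:=\frac{\alpha\Sigma}{2\Omega}\,,
$$
system~\eqref{Lure} is therefore equivalent to
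\begin{align*}
\partial_\tau\xi&=-\tfrac12\xi+v-\Omega^{-1}\big(b\xi+\vartheta\psi(\xi)\big)\,,\\
\partial_\tau v&=-\tfrac12v+\psi(\xi)+w-\Omega^{-1}v\,,\\
\partial_\tau w&=-\gamma\xi-\Omega^{-1}\big(Dw+\tfrac12bv\big)\,.
\end{align*}
This converges to~\eqref{jerk2} in ${\rm C}^1$ on compact sets as $\Omega\to\infty$. We fix $\Omega$ so large that~\eqref{Lure} has a horseshoe in $\{|\xi|<L\}$ and that
$$
\tilde E'(-L-1)>d_0:=\frac bs\,.
$$
Let $\chi_1$ be smooth and nondecreasing, with $\chi_1=0$ on $(-\infty,-L-1]$ and $\chi_1=1$ on $[-L,\infty)$. Define
$$
H(\xi):=\int_0^\xi\chi_1(z)\big(\tilde E'(z)-d_0\big)\,\rd z\,.
$$
Since $\tilde E$ is convex, the integrand is nonnegative and nondecreasing. Thus $H$ is smooth, nondecreasing, convex, and bounded below. For $\xi\ge-L$ we have $d_0\xi+H(\xi)=\tilde E(\xi)$.

{\bf (iii)} We now choose the data in~\eqref{LIM}. The function $D(S^*-S)f'(S)/f(S)$ does not depend on $\Lambda$ and is continuous on $I$. It tends to $0$ as $S\to S^*$, and it is unbounded near $S_-$ because $\ln f(S)\to-\infty$ there. Hence it takes the value $p$ at some $S_0\in I$. We determine $\Lambda$ by $f(S_0)=k_2+s$ and set
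$$
y_0:=\frac{D(S^*-S_0)}{k_2+s}\,,\qquad x_0:=\frac{sy_0}b\,,\qquad\hat d(x):=d_0+\frac\ve{x_0}\,H\Big(\frac{x-x_0}\ve\Big)\,.
$$
For small $\ve>0$, the function $\hat d$ is smooth, positive, nondecreasing, and convex. With $E(x)=x\hat d(x)$ we have $E(x_0)=d_0x_0=y_0$. Since $\alpha=s+1$, it follows that $(x_0,y_0,S_0)\in\mathcal D$ is an equilibrium of~\eqref{LIM}. Moreover, $f'(S_0)y_0=p$.

Substitute $(x,y,S)=(x_0,y_0,S_0)+\ve(\xi,\eta,\zeta)$ in~\eqref{LIM} and divide by $\ve$. We have
$$
\frac{E(x)-E(x_0)}\ve=d_0\xi+\Big(1+\frac{\ve\xi}{x_0}\Big)H(\xi)\,.
$$
As $f$ is ${\rm C}^1$ near $S_0$, we also have
$$
\frac{f(S)y-f(S_0)y_0}\ve\longrightarrow p\zeta+(k_2+s)\eta
$$
in ${\rm C}^1$ on compact sets as $\ve\to0$. All other terms of~\eqref{LIM} are affine. The rescaled system thus converges to~\eqref{Lure} in ${\rm C}^1$ on compact subsets of $\{|\xi|<L\}$. Consequently, \eqref{LIM} has a horseshoe in $\mathcal D$ for small $\ve$. We fix such an $\ve$. By Lemma~\ref{L1}, system~\eqref{RED} with $d(h)=\hat d(\beta h/k_1)$ has a horseshoe in $\mathcal D$ for all small $\beta>0$.
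\end{proof}

\appendix

\section{Proof of Proposition~\ref{P2}}\label{App}

We use~\eqref{abb}--\eqref{m} and set
$$
m_3:=m_1m_2-m_0\,,\qquad a:=c+e\,.
$$
By~\eqref{signs} we have $a\Delta\ge sd+d\Delta=\alpha d>0$. Hence $a>0$ and $m_1=a+\Delta+\sigma>0$.\\

\noindent{\bf (i)} Let $s\le0$, so that $\alpha\le\Delta$ and $f\le D+b$. Put $T:=a+\Delta$ and $N:=a\Delta-\alpha e$. By~\eqref{signs},
$$
N=c\Delta-es\ge s(d-e)\ge0\,.
$$
From~\eqref{J} we read off $m_1=T+\sigma$, $m_2=N+\sigma T+qg+pf$, and
$$
m_0=\sigma N+p(af+\alpha g)+q(ef+\Delta g)>0\,.
$$
Therefore
$$
m_3=TN+\sigma T(T+\sigma)+p\big(f(\Delta+\sigma)-\alpha g\big)+q\big(g(a+\sigma)-ef\big)\,.
$$
The first term is nonnegative, and the second is at least $qa(a+D)$. The third is positive because $\alpha g\le\Delta f$. Thus
$$
m_3>q\big[(a+g)(a+D)-ef\big]\,.
$$
Since $a+g=b+e\ge b$ and $f\le D+b$, we have
$$
(a+g)(a+D)=a(a+g+D)+Dg\ge af+Dg\,.
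$$
Using $a-e=b-g$, we conclude that the square bracket is at least
$$
(b-g)f+Dg=bf-g(f-D)\ge b(f-g)\ge0\,.
$$
Hence $m_3>0$.\\

\noindent{\bf (ii)} Let $s>0$. Then $c>0$ by~\eqref{signs}, so that $0\le g<b<k_2$. We consider the combination $M:=k_2m_2-m_0$. From~\eqref{m} and $k_2=D+b$ we obtain
\begin{align*}
M={}&\big[e(k_2D-bs)+bc\Delta+D(k_2+P)\Delta\big]\\
&+k_2(D+q)c+k_2qg+p(k_2^2+Ds)\,.
\end{align*}
The square bracket is nonnegative. This is clear if $bs\le k_2D$. If instead $b\le D$ and $e\le2d$, then $es\le2c\Delta$ by~\eqref{signs}, and the bracket is at least $(Dk_2-bc)\Delta\ge0$. In both cases it follows that
\begin{equation}\label{M1}
M\ge k_2(Dc+Pg)>0\,,\qquad M\ge p(k_2^2+Ds)\,.
\end{equation}
Furthermore, $gbs\le Dk_2^2$ in the first case and $gbs\le D^2s$ in the second. The second inequality in~\eqref{M1} thus gives $gpbs\le DM$. Dropping the term $-eDs$ from $m_0$ and using the first inequality in~\eqref{M1} three times, we arrive at
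\begin{align*}
gm_0&\le e\,(k_2Pg)+\Delta\,(gDc+bPg)+c\,(k_2pg)+gpbs\\
&\le(e+\Delta+c+D)M<m_1M\,.
\end{align*}
Finally, $m_1\ge c+D=k_2-g$. If $m_0\ge0$, then
$$
k_2m_3=m_1M-(k_2-m_1)m_0\ge m_1M-gm_0>0\,.
$$
This proves Proposition~\ref{P2}.\qed

\end{document}
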